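# Solitons and breathers of the DNLS equation on a large-scale background in an external field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the Hamilton equations for dark solitons, bright solitons and breathers of the derivative nonlinear Schrödinger (DNLS) equation moving on an evolving large-scale flow in an external potential. For dark solitons the force differs from the one proposed by Kamchatnov and Shaykin, and the acceleration can have the opposite sign. We prove that the new equations govern any finite set of solitons and subsonic breathers, through their collisions and through the black-soliton state. If the background scale is $1/\varepsilon$, then over times of order $1/\varepsilon$ the positions are correct to within the order of a soliton width, and the field is correct to $O(\sqrt\varepsilon)$ in the energy norm.

## 1. Introduction

A narrow soliton on a smooth flow behaves like a particle. It exchanges mass and momentum with the flow, however, so the force acting on it cannot be read off from the external potential. For the NLS equation the law of motion was found in Refs. [1–3]; see also the modulation approach of Ref. [4].

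Kamchatnov and Shaykin [5] treated dark DNLS solitons. They assumed Hamiltonian dynamics, chose an ansatz for the momentum in the absence of forces, and then used the same Hamiltonian with a potential. Their formulas were later put into a universal form [6]. Related theories were built for the Gerdjikov–Ivanov model [7] and, without external forces, for breathers of the focusing NLS equation [8].

These derivations are formal. Error estimates are known for KdV solitons and mKdV double solitons on a zero background [9, 10]. The closest theorem for a nonzero background that we know is due to Holmer and Malik [11]. It concerns one gray Gross–Pitaevskii soliton, kept away from the black state, on a constant background in a field coupled to the momentum density.

We consider the equation

$$i\psi_t+\tfrac12\psi_{xx}-i(|\psi|^2\psi)_x=U\psi, \tag{1}$$

whose dispersionless limit is the forced system of Ref. [5]. We first calculate the drift of the soliton eigenvalue and obtain the Hamilton and Newton equations. They confirm the integral of motion of Ref. [5] for $U=0$, correct its force for $U\neq0$, and also cover bright solitons and breathers. We then prove that they describe true solutions of Eq. (1).

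The proof removes the solitons by a Darboux transformation whose spectral parameters vary slowly in space, and estimates the remaining flow. Its ingredients have earlier sources: eigenvalue perturbation theory [12, 13], the use of Bäcklund transformations in stability proofs [14], relative energy [15], monotonicity of localized momentum [16], and the combination of energy and local decay estimates [9, 11].

## 2. Basic equations

Let $\rho=|\psi|^2$, $u=(\arg\psi)_x$ and $b=\rho-u$. Then Eq. (1) becomes

$$\rho_t=\Big(\rho b+\frac{\rho^2}2\Big)_x,\qquad b_t=\Big(\rho b+\frac{b^2}2+\frac{\rho_x^2}{8\rho^2}-\frac{\rho_{xx}}{4\rho}+U\Big)_x. \tag{2}$$

The first equation is $\rho_t+J_x=0$ with $J=\operatorname{Im}(\psi^*\psi_x)-\frac32\rho^2$. The background obeys the dispersionless system

$$\rho_t=(\rho b+\rho^2/2)_x,\qquad b_t=(\rho b+b^2/2)_x+U_x. \tag{3}$$

It is modulationally stable for $\rho,b>0$, with characteristic velocities

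$$v_\pm=-(\rho+b)\pm\sqrt{\rho b}. \tag{4}$$

We use the Kaup–Newell pair [17], with a term added for the potential:

$$L=\begin{pmatrix}-i\lambda^2/2&\lambda\psi\\ \lambda\psi^*&i\lambda^2/2\end{pmatrix},\qquad M=\Big(\frac{\lambda^2}2+\rho\Big)L+\frac{i\lambda}2\begin{pmatrix}0&\psi_x\\-\psi_x^*&0\end{pmatrix}-\frac i2U\sigma_3. \tag{5}$$

If $\psi$ solves Eq. (1) and $\lambda$ is any function of $x$ and $t$, then

$$L_t-M_x+[L,M]=R\equiv\lambda_tL_\lambda-\lambda_xM_\lambda+\tfrac i2U_x\sigma_3. \tag{6}$$

Hence every solution of $\phi_x=L\phi$ satisfies

$$W_x=\det(\phi,R\phi),\qquad W=\det(\phi,\phi_t-M\phi). \tag{7}$$

Its direction $g=\phi_1/\phi_2$, a point of the Riemann sphere, obeys the Riccati equations

$$\begin{aligned}g_x&=\lambda\psi-i\lambda^2g-\lambda\psi^*g^2,\\ g_t&=(\lambda^2/2+\rho)g_x+\tfrac{i\lambda}2(\psi_x+\psi_x^*g^2)-iUg+\omega,\qquad \omega=-W/\phi_2^2.\end{aligned} \tag{8}$$

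## 3. DNLS solitons and breathers

In this section $U=0$, $\omega=0$, and the spectral parameters are constant. We write the known Darboux transformation [18, 19] in the form needed below.

If $g$ solves Eqs. (8) at $\lambda=\lambda_1$, then

$$D=\begin{pmatrix}\lambda/g&-\lambda_1\\-\lambda_1&\lambda g\end{pmatrix} \tag{9}$$

maps solutions of the Lax system to solutions of the system in which $\psi$ and $\psi^*$ are replaced by $(\psi-i\lambda_1g)/g^2$ and $g^2\psi^*+i\lambda_1g$. Primes will always denote transformed quantities. Substitution with the use of Eqs. (8) gives

$$\rho'=\rho+\Theta_x,\qquad J'=J-\Theta_t, \tag{10}$$

where $\Theta=i\ln g$.

The two new fields are complex conjugate if $\lambda_1>0$ and $|g|=1$. We call this a real step. For $\lambda_1$ in the open first quadrant, we apply (9) with $(\lambda_1^*,1/g^*)$ and then with $\lambda_1$ and the transformed $g$. This complex step also preserves conjugation. With $\Gamma=\lambda_1|g|^2-\lambda_1^*$ it has

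$$D=\begin{pmatrix}|\lambda_1|^2-\lambda^2\Gamma^*/\Gamma&-\lambda(\lambda_1^2-\lambda_1^{*2})g/\Gamma\\ \lambda(\lambda_1^2-\lambda_1^{*2})g^*/\Gamma^*&|\lambda_1|^2-\lambda^2\Gamma/\Gamma^*\end{pmatrix},\qquad \Theta=\pi-2\arg\Gamma. \tag{11}$$

Since $\operatorname{Im}\Gamma=(1+|g|^2)\operatorname{Im}\lambda_1$, these expressions are smooth on the whole sphere.

Now take $n$ distinct values $\lambda_j$ and directions $g_j$ for the original field. Successive steps give a matrix $D(\lambda)$ and a field

$$\psi'=e^{2i\Theta}\psi+B, \tag{12}$$

where $e^{i\Theta}$ and $B$ are smooth functions of $(\mathbf g,\boldsymbol\lambda)$ alone, $\Theta$ is real, and Eqs. (10) hold. The kernel of $D(\lambda_j)$ has direction $g_j$. Let $g_j'$ be the direction of its image; it solves Eqs. (8) for $\psi'$. The algebraic map $(\psi,\mathbf g)\mapsto(\psi',\mathbf g')$ has three properties.

- **It does not depend on the order of the steps.** The quotient of the matrices for two orders has no poles in $\lambda$, is bounded, and equals the identity at $\lambda=0$.
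- **It is an involution.** The inverse of (9) is proportional to (9) with $g$ replaced by $-1/g$, and passing to the adjugate matrix exchanges kernel and image.
- **It is gauge covariant.** Multiplication of $(\psi,\mathbf g)$ by $e^{i\alpha}$ multiplies $(\psi',\mathbf g')$ by $e^{i\varsigma\alpha}$, where $\varsigma=\pm1$ for an even or odd number of real steps.

Let the original field be a plane wave with parameters $\rho,b$. Put $z=\lambda^2$ and

$$\kappa=\sqrt{4\rho b-(z-\rho-b)^2},\qquad \mathcal V=-\tfrac12(z+\rho+b). \tag{13}$$

We call $z$ admissible if it lies in the gap $(\sqrt\rho-\sqrt b)^2<z<(\sqrt\rho+\sqrt b)^2$ or in the upper half-plane. Then we can take $\operatorname{Re}\kappa>0$. Define

$$e^{\pm i\theta}=\frac{z+b-\rho\pm i\kappa}{2\lambda\sqrt b},\qquad e^{\pm i\beta}=\frac{z+\rho-b\pm i\kappa}{2\lambda\sqrt\rho}. \tag{14}$$

In the gap, $\theta$ and $\beta$ are two angles of the triangle with sides $\sqrt\rho,\sqrt b,\sqrt z$. We continue them analytically to $\operatorname{Im}z>0$. There $0<\operatorname{Re}\theta<\pi$, because $\cos\theta$ is real only for $|z|=b-\rho$, and then it lies in $(0,1)$.

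The substitution

$$G=ige^{-i\arg\psi},\qquad \zeta=\frac{Ge^{i\beta}-1}{e^{i\beta}-G} \tag{15}$$

reduces Eqs. (8) to

$$\zeta_x=\kappa\zeta,\qquad \zeta_t=-\kappa\mathcal V\zeta. \tag{16}$$

A step with $\zeta=0$ or $\infty$ produces a plane wave again. By Eq. (10) and covariance, a complex step preserves $\rho$ and $b$, whereas a real step interchanges them. Steps with finite nonzero $\zeta_j$ produce the $n$-soliton solution.

For one real step $\zeta$ is real. Starting from the interchanged plane wave, we obtain from Eq. (10)

$$|\psi'|^2=\rho+\kappa\zeta\Theta_\zeta=\rho-\frac{\kappa\sin\theta}{\cos\theta\pm\cosh\kappa(x-\mathcal Vt)}. \tag{17}$$

The soliton is dark for $\zeta>0$ (upper sign) and bright for $\zeta<0$. Its central density is $(\sqrt z\mp\sqrt b)^2$, so the dark soliton is black at $z=b$.

One complex step gives a breather. The identity $\lambda=\sqrt\rho\,e^{\pm i\beta}+\sqrt b\,e^{\mp i\theta}$ shows that $\Gamma$ tends to a real multiple of $e^{\pm i\theta}$ as $x\to\pm\infty$. Thus $\arg\Gamma$ changes from $\pi-\operatorname{Re}\theta$ to $\operatorname{Re}\theta$. In all three cases the excess mass is therefore

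$$N=\int(|\psi'|^2-\rho)\,dx=2m(\pi\tau-\operatorname{Re}\theta), \tag{18}$$

where $(m,\tau)=(1,0)$ for a dark soliton, $(1,1)$ for a bright soliton, and $(2,\frac12)$ for a breather.

We also need the eigenfunctions. Let $f^\pm$ be the plane-wave solutions with directions $\zeta=\infty$ and $0$, which behave as $e^{\pm\kappa x/2}$, and let $\Delta=\det(f^+,f^-)$. At $\lambda=\lambda_j$ we have $Df^\pm=c_\pm\phi$, where $\phi$ has direction $g_j'$ and decays at both infinities. Differentiating the spectral problem with respect to $\lambda$ and integrating over the two half-lines gives

$$\partial_\lambda(\Delta\det D)\big|_{\lambda_j}=-c_+c_-I,\qquad I=\int\det(\phi,L_\lambda\phi)\,dx. \tag{19}$$

Normalize $f^\pm$ and $\phi$ to unit length at some point. Then $c_\pm$ are bounded, and $\det D$ has a simple zero. Consequently $|I|$ has a positive lower bound independent of the positions and phases of the solitons.

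For a single step (9) built on $f=f^-+\gamma f^+$, one has $\phi=(1/f_1,-1/f_2)$, $c_+=\lambda_1\Delta$ and $c_-=-\gamma\lambda_1\Delta$. Hence $I=2/(\gamma\lambda_1\Delta)$. Also $\zeta\partial_\zeta\ln g=\gamma\partial_\gamma\ln g=-\gamma\Delta\phi_1\phi_2$, so that

$$\frac{\phi_1\phi_2}{I}=\frac{i\lambda_1}2\,\zeta\Theta_\zeta. \tag{20}$$

This formula holds for a breather as well, with the derivative taken at fixed $\zeta^*$. Indeed, its first step depends only on $\zeta^*$, and the calculation applies to the second step. The isolated phases at which the intermediate fields are singular are included by continuity.

## 4. Hamilton equations for soliton motion

Let $U$ and the background depend on $X=\varepsilon x$ and $T=\varepsilon t$. For an eigenvalue $\lambda(t)$, integration of Eq. (7) over the line gives the exact relation $\dot\lambda I=i\int U_x\phi_1\phi_2\,dx$. We insert the one-soliton expression (20); the error of this replacement is estimated in Section 6. The result is

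$$\frac{\dot z}z=-U_x\mathcal F,\qquad \mathcal F=\int\zeta\Theta_\zeta\,dx. \tag{21}$$

For real $z$, Eq. (17) gives $\mathcal F=N/\kappa$. For a breather, $\zeta=e^{\kappa x+i\varphi}$ and $\mathcal F$ depends on the rapidly rotating phase $\varphi$. Since $2\zeta\partial_\zeta=\partial/\partial\ln|\zeta|-i\,\partial/\partial\arg\zeta$, its mean over $\varphi$ is $N/(2\operatorname{Re}\kappa)$. The velocity of the point $|\zeta|=1$ follows from Eqs. (16). We arrive at the equations of motion

$$\boxed{\;\dot x=V=\frac{\operatorname{Re}(\kappa\mathcal V)}{\operatorname{Re}\kappa},\qquad \frac{\dot z}{z}=\frac{2(\operatorname{Re}\theta-\pi\tau)}{\operatorname{Re}\kappa}\,U_x\;} \tag{22}$$

with the background taken at the position of the soliton. In particular, $\arg z$ is an adiabatic invariant of a breather. For $U=0$ the whole eigenvalue is conserved; for dark solitons this is the integral $q=-z$ of Ref. [5].

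To put Eqs. (22) into canonical form, write $\theta_\tau=\theta-\pi\tau$ and define

$$\begin{aligned}p&=m\operatorname{Re}\,(\kappa-2b\theta_\tau-2\rho\beta),\\ H&=m\operatorname{Re}\big[\tfrac12\kappa\mathcal V+b(b+2\rho)\theta_\tau+\rho(\rho+2b)\beta\big].\end{aligned} \tag{23}$$

Equations (14) give

$$\kappa\,d\theta=d\rho-\frac{\rho+b-z}{2b}\,db-\frac{z+\rho-b}{2z}\,dz,$$

and the same formula for $\beta$ with $\rho\leftrightarrow b$. It follows that

$$\begin{aligned}dp&=m\operatorname{Re}\big[\kappa\,dz/z-2\theta_\tau\,db-2\beta\,d\rho\big],\\ dH&=m\operatorname{Re}\big[\kappa\mathcal V\,dz/z+2\theta_\tau\,d(\rho b+b^2/2)+2\beta\,d(\rho b+\rho^2/2)\big].\end{aligned} \tag{24}$$

At fixed $\arg z$ the momentum increases with $|z|$, and $\partial H/\partial p=V$. With the help of Eqs. (3) we also find

$$\dot p+\frac{\partial H}{\partial x}\Big|_p=m(\operatorname{Re}\kappa)\frac{\dot z}z+NU_x.$$

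Thus Eqs. (22) are the Hamilton equations for (23). On a stationary flow $H$ is conserved and the path is found by a quadrature. For a dark soliton, $-p/2$ is the area common to two discs of radii $\sqrt\rho$ and $\sqrt b$ whose centers are $\sqrt z$ apart.

The momentum of Ref. [5] satisfies $dp=\kappa\,dz$ at fixed background, whereas ours satisfies $dp=\kappa\,dz/z$. Motion with constant $z$ cannot distinguish between them, but motion in a potential does.

We now state in what sense Eqs. (22) are valid. Let $U(X,T)$ be smooth, and let $\bar\rho,\bar b>0$ be a smooth solution of Eqs. (3) for $0\le T\le T_0$, with $\bar u=\bar\rho-\bar b$. Assume that the $X$-derivatives of $U,\bar\rho,\bar b$ vanish for $|X|>X_0$. Their variations need not be small, and the two limiting states may differ.

Let $(X_j,Z_j)$, $j=1,\dots,n$, be solutions of Eqs. (22) in the slow variables on $[0,T_0]$, each of any of the three types, with admissible $Z_j$. We assume that:

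1. $v_-<V_j<v_+$ at $X_j$, which is automatic for dark and bright solitons;
2. the points $X_j(0)$ are distinct, and $V_j\ne V_k$ whenever $X_j=X_k$, $j\neq k$.

Let $S_j(x)$ be the exact profile of Section 3 for $Z_j$ and the background at $(X_j,T)$, centered at the origin and divided by its carrier plane wave. For a breather it contains a free phase. Put

$$\psi_{\rm ap}=\sqrt{\bar\rho}\,\exp\Big(i\int^x\bar u\,dx\Big)\prod_{j=1}^nS_j(x-y_j). \tag{25}$$

**Theorem.** *There is a constant $C$ such that the following holds for all sufficiently small $\varepsilon>0$ and $\delta\ge0$. Suppose that at $t=0$, with $y_j=X_j(0)/\varepsilon$, the difference $\psi-\psi_{\rm ap}$ belongs to $H^\infty$ and has $H^1$ norm at most $\delta$. Then the solution of Eq. (1) exists for $0\le t\le T_0/\varepsilon$, and there are centers $y_j(t)$ with*

$$|\varepsilon y_j(t)-X_j(\varepsilon t)|\le C(\varepsilon+\delta). \tag{26}$$

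*Whenever these centers are at least $C\ln(1/\varepsilon)$ apart, there are breather phases and a real function $\alpha(x)$ such that*

$$\|e^{-i\alpha}\psi-\psi_{\rm ap}\|_{H^1}+\|\alpha_x\|_{L^2}\le C(\sqrt\varepsilon+\delta). \tag{27}$$

For $\delta=O(\varepsilon)$ the position error is $O(1)$ on a path of length $O(1/\varepsilon)$. The function $\alpha$ accounts for the phase carried by the emitted sound. The proof is given in Section 6, where Eq. (33) also describes the field during collisions.

## 5. Newton equation

For real $z$ we have $z=u-2\rho-2\dot x$. Substitution into Eqs. (22) gives

$$\begin{aligned}2\ddot x={}&\frac{d}{dt}(u-2\rho)-\frac{(u-2\rho-2\dot x)\,U_x}{\sqrt{\rho(\rho-u)-(\dot x+2\rho-u)^2}}\\&\times\left[\arccos\frac{-(\dot x+\rho)}{\sqrt{(\rho-u)(u-2\rho-2\dot x)}}-\pi\tau\right],\end{aligned} \tag{28}$$

where $d/dt=\partial_t+\dot x\partial_x$, and $\tau=0$ or $1$ for a dark or bright soliton.

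In our notation, Eq. (53) of Ref. [5] for a dark soliton is

$$2\ddot x=\pm\frac d{dt}(u-2\rho)+\Big[\frac{2\rho(\pi-\theta-\beta)}\kappa-1\Big]U_x. \tag{29}$$

The lower sign is printed in the arXiv text, while Eqs. (36) and (40) of that text require the upper one. The coefficient of $U_x$ in Eq. (28) is $-2z\theta/\kappa$. Both coefficients tend to the NLS value $-1$ as $\rho/b\to0$ at a fixed value of $\theta+\beta$. In general they differ.

As an example, take $\rho=b=1$ at $t=0$ and a potential equal to $\varepsilon x$ for $|X|<1$. Near the origin, for a finite slow time, the background is $\rho=1$, $b=1+\varepsilon t$. A dark soliton starting there with $\dot x=-5/2$ has $z=3$, $\kappa=\sqrt3$ and $\theta=\beta=\pi/6$. Its initial acceleration according to Eqs. (28) and (29) is, respectively,

$$2\ddot x=-\Big(1+\frac\pi{\sqrt3}\Big)\varepsilon<0,\qquad 2\ddot x=\Big(\frac{4\pi}{3\sqrt3}-1\mp1\Big)\varepsilon>0. \tag{30}$$

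The predicted paths separate by a distance of order $1/\varepsilon$. The theorem therefore excludes Eq. (29) with either sign.

The same flow gives an elementary check. As $\dot x\to v_-$, the dark soliton becomes a weak sound pulse and $z\to(\sqrt\rho+\sqrt b)^2$. Equations (22) give $\dot z\to\varepsilon\sqrt{z/b}$, which is exactly the rate of change of this edge of the gap. The pulse thus keeps moving with the speed of sound. The force in Eq. (29) diverges in this limit.

## 6. Proof of the theorem

Below, $C,c,\mu$ are positive constants independent of $\varepsilon$ and $\delta$. We take $\mu$ small compared with the decay rates $\operatorname{Re}\kappa$, and may reduce it finitely many times. The norm $\|\cdot\|$ is that of $L^2$. Distances between directions are measured on the sphere.

### 6.1. Removal of the solitons

An eigenvalue that lies in the gap near its soliton may lie outside the gap elsewhere. Eigenvalues of distant solitons may also coincide. We avoid both difficulties by letting the spectral parameters depend on $x$.

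Divide $[0,T_0]$ into finitely many short intervals, with no collision at a junction. On each interval, any two paths either stay apart or have a relative velocity of fixed sign. Choose smooth, pairwise distinct functions $\Lambda_j(X,T)$ such that:

- $\Lambda_j^2$ is admissible everywhere, and is real if and only if $Z_j$ is real;
- $\Lambda_j=\sqrt{Z_j(T)}$ in a fixed neighborhood of $X_j(T)$;
- $\Lambda_j$ does not depend on $X$ for large $|X|$.

Such a choice exists on a short interval. Colliding solitons have different $Z_j$ by assumption 2. For the real values, fix an order compatible with each colliding group and use a partition of unity, since ordered tuples in an interval form a convex set. For the complex values, use the connectedness of the set of tuples of distinct points in a quadrant. Enlarge $X_0$ so that $|X|<X_0$ contains the paths and all these variations.

Suppose that, for small $\ell_j(t)$, the problem $\phi_x=L\phi$ with $\lambda=\lambda_j=\Lambda_j+\ell_j$ has a decaying solution with direction $g_j$. For real $\Lambda_j$ we require $\ell_j$ to be real, and then $|g_j|=1$ by conjugation symmetry. Apply the algebraic map (12) pointwise to $(\psi,\mathbf g)$.

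Let $(\bar\rho',\bar b')$ be $(\bar\rho,\bar b)$ for $\varsigma=1$ and $(\bar b,\bar\rho)$ for $\varsigma=-1$. Put

$$r=\rho'-\bar\rho',\qquad s=b'-\bar b',\qquad \eta=(r,r_x,s).$$

Let $\zeta_j$ be the coordinate (15) of $g_j'$, formed with $\arg\psi'$ and the parameters $\bar\rho',\bar b',\lambda_j$. Define real $x_j,\varphi_j$ by

$$\int\varpi(x-x_j)\ln\zeta_j\,dx=i\varphi_j, \tag{31}$$

where $\varpi\ge0$ is a smooth even function with compact support and unit integral.

We say that $\psi$ is *decomposed* if these objects exist and $\|\eta\|$, $\ell_j$ and $\varepsilon x_j-X_j$ are smaller than a fixed small constant. We derive estimates under this assumption and then show that it persists. We use the functions

$$a=|\eta|+\varepsilon\mathbf 1_{|X|<X_0},\quad \hat a=e^{-\mu|x|}*a,\quad w=\sum_je^{-\mu|x-x_j|},\quad A=a+\hat a+w. \tag{32}$$

They satisfy $|r|\le C\hat a\le C(\|\eta\|+\varepsilon)$ and $\|a\|+\|\hat a\|\le C(\|\eta\|+\sqrt\varepsilon)$.

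The following comparison rule will be used twice. Let two curves satisfy a Riccati equation up to $O(a)$, with $\hat a$ small. Suppose that the linearized flow along one of them contracts by $Ce^{-c|x-y|}$ between any two points, in the direction of integration. If their distance $d_0$ at the starting point $y$ is small, then their distance at $x$ is at most $C\hat a(x)+Cd_0e^{-\mu|x-y|}$. This follows from variation of constants and Gronwall's inequality; the quadratic terms are absorbed by lowering $c$ to $\mu$.

The direction $g_j'$ obeys the first Eq. (8) for $\psi'$ up to $O(\boldsymbol\lambda_x)$. Hence $\zeta_{j,x}=\kappa_j\zeta_j+O(a)$ on the sphere. This flow contracts in both directions away from $x_j$, so

$$\zeta_j=\zeta_j^\circ+O(\hat a),\qquad \zeta_j^\circ=\exp\Big(\int_{x_j}^x\kappa_j\,dx+i\varphi_j\Big).$$

Put $\vartheta=\varsigma\arg\psi'$. By the involution and covariance properties, $e^{-i\vartheta}(\psi,\mathbf g)$ is a smooth function of $\rho'$, $\boldsymbol\zeta$ and the slow parameters. Denote its value at $\bar\rho',\boldsymbol\zeta^\circ$ by $(\psi^\circ,\mathbf g^\circ)$. Then

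$$e^{-i\vartheta}(\psi,\mathbf g)=(\psi^\circ,\mathbf g^\circ)+O(\hat a),\qquad \vartheta_x=\bar u+O(a), \tag{33}$$

and the $x$-derivative of the first error is $O(a+\hat a)$.

With frozen slow parameters, $e^{i\bar ux}\psi^\circ$ is an exact $n$-soliton profile. Up to $O(w)$ it is a plane wave, and $g_j^\circ$ corresponds to the solution decaying away from $x_j$. For the $j$th eigenfunction this gives

$$(\ln|\phi|^2)_x=-\operatorname{sgn}(x-x_j)\operatorname{Re}\kappa_j+O(\hat a+w).$$

Normalize it by $|\phi(x_j)|=1$. Then

$$|\phi(x)|^2\le Ce^{-c|x-y|}|\phi(y)|^2\quad(y\text{ between }x_j\text{ and }x),\qquad |I_j|\ge c. \tag{34}$$

To obtain the second bound, compare $e^{-i\vartheta\sigma_3/2}\phi$ with the corresponding exact eigenfunction, with parameters frozen at $x_j$. Their logarithmic derivatives are determined by their directions and by the coefficients of the system. By Eq. (33) and the first bound, they differ by $O(\hat a(x_j)e^{-c|x-x_j|})$. Thus $I_j$ and $\int\phi_1\phi_2\,dx$ differ from their exact values by $O(\hat a(x_j))$, and Eq. (19) applies.

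The bound on $I_j$ means that $\ell_j$ is a simple zero of the determinant of the two half-line decaying solutions. By the implicit function theorem, the decomposition continues smoothly in time as long as the smallness conditions hold. Real eigenvalues stay real by symmetry. For them we can take $\phi_2=\phi_1^*$; then $iI_j$ is real and cannot change sign. For an isolated soliton this is the sign of $N$, by Eqs. (17) and (20). Hence dark and bright solitons keep their types through collisions.

### 6.2. Separated solitons

Suppose that the $x_j$ are at least $C\ln(1/\varepsilon)$ apart. Near $x_j$ all other $\zeta_k^\circ$ equal $0$ or $\infty$ up to $O(\varepsilon)$. Perform these steps first. They produce a plane wave and multiply $\zeta_j$ by a factor bounded above and below.

Therefore $\psi^\circ\exp(i\int\bar u\,dx)$ coincides with (25), with $y_j=x_j+O(1)$, up to a slowly varying phase and an error which, together with its derivative, is

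$$O\Big(\sum_j(\varepsilon+|\ell_j|+|\varepsilon x_j-X_j|)\,e^{-\mu|x-x_j|}\Big).$$

By Eq. (33), the left side of (27) is then at most $C\big[\|\eta\|+\sqrt\varepsilon+\sum_j(|\ell_j|+|\varepsilon x_j-X_j|)\big]$.

Conversely, suppose that at the beginning of an interval the left side of (27) and all $|\varepsilon y_j-X_j|$ are at most a small number $d$. Build $\psi^\circ$ with $\ell_j=0$, choosing $x_j,\varphi_j$ to reproduce the given centers, types and phases. Then $\psi=e^{i\vartheta}(\psi^\circ+\xi)$ for some real $\vartheta$, and

$$a_0=|\xi|+|\xi_x|+|\vartheta_x-\bar u|+\varepsilon\mathbf 1_{|X|<X_0}$$

satisfies $\|a_0\|\le C(d+\sqrt\varepsilon)$ and $\hat a_0\le C(d+\varepsilon)$.

The curve $e^{i\vartheta}g_j^\circ$ solves the first Eq. (8) for $\psi$ up to $O(a_0+|\ell_j|)$, and the flow along it contracts toward $x_j$. By the comparison rule, the two decaying solutions stay close to this direction on their half-lines. Their determinant, normalized at $x_j$, is $O(d+\varepsilon)$ at $\ell_j=0$. As in Eq. (19), its derivative in $\ell_j$ is close to the nonzero exact value $-I_j$. It therefore vanishes at a unique small $\ell_j=O(d+\varepsilon)$.

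Rebuild $\psi^\circ$ with these $\ell_j$, which preserves the bounds on $a_0$. The comparison rule now gives (33) with $a_0$ in place of $a$. Applying the map (12), we conclude that $\psi$ is decomposed and $\|\eta\|\le C(d+\sqrt\varepsilon)$.

### 6.3. Equation for the remaining flow

Integrating Eq. (7) over the line and using (34), we find $\dot\ell_j=O(\varepsilon)$. Thus $R=O(\varepsilon(1+a))$. Integrating Eq. (7) from the infinity on the same side of $x_j$ gives $W=O(\varepsilon|\phi|^2)$. So $\omega_j$, as a tangent vector to the sphere, is $O(\varepsilon)$, and its $x$-derivative is $O(\varepsilon(1+a))$.

Outside fixed neighborhoods of the centers, $\Omega_j=\omega_j/g_j=-W/(\phi_1\phi_2)$ is gauge invariant. By Eqs. (7) and (33) it satisfies

$$\Omega_{j,x}=\operatorname{sgn}(x-x_j)\,\kappa_j\Omega_j+\varepsilon F_j+O(\varepsilon A),$$

where, between consecutive centers, $F_j$ is a bounded function of the slow parameters with $F_{j,x}=O(a)$. Integration toward $x_j$ gives $\Omega_j=-\operatorname{sgn}(x-x_j)\,\varepsilon F_j/\kappa_j+O(\varepsilon A)$. Hence $\Omega_{j,x}=O(\varepsilon A)$.

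Call a *source* any gauge-invariant expression that is real-linear in $\omega_j,\lambda_{j,t},\lambda_{j,x},\lambda_{j,xx}$ and quadratic products of $\boldsymbol\lambda_x$, with coefficients smooth in $(\psi,\mathbf g,\boldsymbol\lambda)$. Away from the centers it depends only on $\rho$, $g_j/\psi$, $\Omega_j$ and slow quantities. Near the centers $A\ge c(1+a)$. Therefore every source obeys

$$|h|\le C\varepsilon,\qquad |h_x|\le C\varepsilon A. \tag{35}$$

The Darboux property and Eqs. (10) are algebraic identities once derivatives are eliminated by Eqs. (1) and (8). In the present setting, additional terms come only from $U$, $\omega_j$ and the derivatives of $\lambda_j$. The potential acts as a gauge rotation. Differentiating Eq. (12), we obtain

$$\psi'_t=\tfrac i2\psi'_{xx}+(|\psi'|^2\psi')_x-i\varsigma U\psi'+2h_0\psi'_x+h_1\psi'. \tag{36}$$

Here $h_0$ and $h_1$ are sources, and the real function $h_0$ is the part of $\Theta_x$ due to $\boldsymbol\lambda_x$. The term $2h_0\psi'_x$ comes from the cross derivative of $e^{2i\Theta}\psi$. It is the only additional term containing $\psi_x$. Since $\Theta$ does not depend on $\psi$, we also have $|h_{0,x}|\le C\varepsilon$.

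In the same way, Eqs. (10) become

$$\rho'=\rho+\Theta_x-h_0,\qquad J'=J-\Theta_t+\tfrac12(1-\varsigma)U+h_2,$$

with another source $h_2$. We used the fact that a rotation by $\alpha$ changes $\Theta$ by $(\varsigma-1)\alpha/2$.

On a plane wave with equilibrium directions the time evolution is a gauge rotation, which leaves $h_0$ unchanged. Hence $h_{0,t}=O(\varepsilon A)$ by Eq. (33), and

$$\rho'_t+J'_x=\tfrac12(1-\varsigma)U_x+O(\varepsilon A).$$

Comparison with Eq. (36) shows that $2\rho'\operatorname{Re}h_1=\frac12(1-\varsigma)U_x+O(\varepsilon A)$. The leading forcing in the equation for $b'$ is then $\frac12(1+\varsigma)U_x$. These are exactly the forcing terms in the equations for $\bar\rho'$ and $\bar b'$.

Subtracting the background equations, we get

$$\begin{gathered}r_t+vr_x=\Big(\frac{\delta E}{\delta s}\Big)_x+k_1,\qquad s_t+vs_x=\Big(\frac{\delta E}{\delta r}\Big)_x+k_2,\\ E=\int\mathsf e\,dx,\qquad \mathsf e=\frac{\rho's^2+b'r^2}2+\frac{r_x^2}{8\rho'},\end{gathered} \tag{37}$$

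where $\rho'=\bar\rho'+r$, $b'=\bar b'+s$ and $v=-\bar\rho-\bar b-2h_0$. The dispersive term of Eqs. (2) differs from its counterpart in $\delta E/\delta r$ by $(\bar\rho'_x)^2/(8\rho'^2)-\bar\rho'_{xx}/(4\rho')$. The derivative of this difference is included in $k_2$. By Eq. (35) and the preceding cancellation,

$$|v_x|+|k_1|\le C\varepsilon,\qquad |k_1|+|k_{1,x}|+|k_2|\le C\varepsilon A. \tag{38}$$

### 6.4. Motion of the parameters

Fix a small $\nu<\mu/2$ and put

$$\chi_j=\tanh\nu(x-x_j),\qquad \chi=\sum_j\chi_j,\qquad Y^2=\int\chi_x|\eta|^2dx.$$

Then $\hat a(x_j)\le C(\varepsilon+Y)$.

The direction $g_j'$ obeys the second Eq. (8) for $\psi'$ and the potential $\varsigma U$, up to $O(\varepsilon)$. The potential cancels in the variable (15). Near $x_j$ we therefore have $(\ln\zeta_j)_t=-\kappa_j\mathcal V_j+O(a+a^2)$, apart from a term $r_{xx}$ with a coefficient depending smoothly on $\rho'$, $\zeta_j$ and the slow parameters. Differentiating Eq. (31) and integrating that term by parts gives $\kappa_j(\dot x_j-\mathcal V_j)=i\dot\varphi_j+O(\varepsilon+Y)$. With $z_j=(\sqrt{Z_j}+\ell_j)^2$, this means

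$$\dot x_j=V(x_j,z_j,t)+O(\varepsilon+Y),\qquad \dot\varphi_j=\frac{|\kappa_j|^2\operatorname{Im}z_j}{2\operatorname{Re}\kappa_j}+O(\varepsilon+Y). \tag{39}$$

Within a distance $c/\varepsilon$ of $x_j$ we have $\lambda_j=\sqrt{z_j}$, and beyond it the eigenfunction is exponentially small. Integrate Eq. (7), replace the eigenfunction by the exact one as in Section 6.1, and replace the other $\zeta_k$ by $0$ or $\infty$. This proves Eq. (21) in the form

$$\frac{\dot z_j}{z_j}=-U_x\mathcal F_j+O\Big(\varepsilon^2+\varepsilon Y+\varepsilon\sum_{k\ne j}e^{-\mu|x_j-x_k|}\Big). \tag{40}$$

For a breather, the phase in $\mathcal F_j$ is $\varphi_j$ plus a shift that depends only on the slow parameters and the order of the centers.

### 6.5. Energy estimate

In $dE/dt$ the two variational terms of Eqs. (37) cancel. The transport terms give

$$\int\big[v_x(\mathsf e-r_x\mathsf e_{r_x})+v\,\partial_x^{\,0}\mathsf e\big]dx,$$

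where $\partial_x^{\,0}$ acts only on the background coefficients. The explicit time dependence contributes $O(\varepsilon\|\eta\|^2)$. By Eq. (38),

$$|\dot E|\le C\varepsilon\int A|\eta|\,dx\le C\varepsilon(\|\eta\|^2+\varepsilon+Y).$$

Equations (37) also give the momentum balance

$$(rs)_t+v(rs)_x=\Pi_x+\partial_x^{\,0}\mathsf e+sk_1+rk_2,$$

$$\Pi=\frac{(\rho'+r)s^2+(b'+s)r^2}2+\frac{(3\rho'-r)r_x^2}{8\rho'^2}-\Big(\frac{rr_x}{4\rho'}\Big)_x.$$

Consequently

$$\frac d{dt}\int\chi rs\,dx=-\sum_j\int\chi_{j,x}\big[\Pi+(\dot x_j-v)rs\big]dx+O\big(\varepsilon(\|\eta\|^2+\varepsilon+Y)\big).$$

The quadratic form

$$\tfrac12\bar\rho's^2+\tfrac12\bar b'r^2+(\dot x_j+\bar\rho+\bar b)rs$$

is positive definite precisely when $v_-<\dot x_j<v_+$. By assumption 1 and Eq. (39), this holds uniformly within a distance $c/\varepsilon$ of $x_j$. Farther away $\chi_{j,x}$ is exponentially small. The cubic terms contain the uniformly small factor $r$. The last term of $\Pi$ contributes $O(\nu Y^2)$, because $|\chi_{xx}|\le2\nu\chi_x$. The sum of integrals is therefore at least $cY^2-C\varepsilon\|\eta\|^2$.

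For small fixed $\nu$, the functional $\mathcal E=E+\nu\int\chi rs\,dx$ is comparable to $\|\eta\|^2$. Absorbing $\varepsilon Y$ by Young's inequality, we obtain

$$\dot{\mathcal E}+cY^2\le C\varepsilon(\mathcal E+\varepsilon). \tag{41}$$

Initially $\mathcal E\le C(\varepsilon+\delta^2)$ by Section 6.2. Hence, over times of order $1/\varepsilon$,

$$\|\eta\|^2+\int Y^2dt\le C(\varepsilon+\delta^2),\qquad \varepsilon\int Y\,dt\le C(\varepsilon+\delta). \tag{42}$$

### 6.6. Completion of the proof

By Eq. (39) and the choice of intervals, two centers cross at most once on each interval, and $\int e^{-\mu|x_j-x_k|}dt\le C$. The time integral of the error in Eq. (40) is thus $O(\varepsilon+\delta)$.

For a breather, write $\mathcal F_j-\langle\mathcal F_j\rangle=\partial_\varphi\mathcal B_j$ with $\mathcal B_j$ periodic. The frequency $\omega_j^{\rm br}$ given by the second Eq. (39) is bounded away from zero. Between crossings,

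$$U_x\partial_\varphi\mathcal B_j=\frac d{dt}\Big(\frac{U_x\mathcal B_j}{\omega_j^{\rm br}}\Big)+O(\varepsilon^2+\varepsilon Y).$$

So the oscillating force also contributes only $O(\varepsilon+\delta)$.

We have shown that $(\varepsilon x_j,z_j)$ satisfies the integral form of Eqs. (22) with an error $O(\varepsilon+\delta)$. Gronwall's inequality in the slow time gives

$$|\varepsilon x_j-X_j|+|z_j-Z_j|\le C(\varepsilon+\delta). \tag{43}$$

Estimates (42) and (43) improve the assumed smallness conditions. The decomposition therefore persists as long as the solution exists on the interval.

We next check existence. The map $\psi\mapsto|\psi|^2\psi$ is a gradient on $\mathbb R^2$, so the first-order part of Eq. (1) is symmetric. Subtract a smooth function equal to the two limiting plane waves at large $|x|$. The usual energy method then gives a unique local solution in $H^\infty$. It continues as long as $\psi$ is bounded and $\int\|\psi_x\|_\infty dt$ is finite. This regularity passes to $\eta$ through Eqs. (8) and justifies the integrations by parts above.

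Boundedness of $\psi$ follows from Eq. (33). For $\psi_x$ we use the Hayashi–Ozawa variables [20],

$$q_1=e^{-2i\Phi}\psi,\qquad q_2=e^{-2i\Phi}(\psi_x-i\rho\psi),\qquad \Phi_x=\rho,\quad\Phi_t=-J.$$

With $\mathcal L=\partial_t-\frac i2\partial_x^2+iU$ they satisfy

$$\mathcal Lq_1=-q_1^2q_2^*,\qquad \mathcal Lq_2=q_2^2q_1^*-iU_xq_1.$$

The combination $q_3=q_2+i\bar bq_1$ is $O(A)$ by Eq. (33), so it is bounded in $L^2$. It obeys $\mathcal Lq_3=O(|q_3|+|q_3|^2+\mathbf 1_{|X|<X_0})$, and the right side is bounded in $L^1+L^2$. The Strichartz estimates give $q_3\in L^4_tL^\infty_x$ on finite time intervals. Hence $\int\|\psi_x\|_\infty dt$ is finite and the solution continues.

It remains to pass from one interval to the next. At a junction the solitons are separated. Section 6.2 gives (27), and then a new decomposition with $\|\eta\|\le C(\sqrt\varepsilon+\delta)$ and with $x_j$ changed by $O(1)$. The old and new eigenfunctions satisfy

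$$\int\det\big(\phi^{\rm new},(L^{\rm new}-L^{\rm old})\phi^{\rm old}\big)\,dx=0.$$

Both are close to the eigenfunction of the same soliton, and the old and new $\Lambda_j$ coincide near $X_j$. By (34), the two values of $z_j$ therefore differ by an exponentially small amount. Thus (42) and (43) propagate through the finitely many intervals. Section 6.2 converts them into (26) and (27), with $y_j=x_j$ during collisions. This proves the theorem.

## 7. Conclusion

Dark solitons, bright solitons and subsonic breathers of the DNLS equation obey one law of motion, Eq. (22), with the momentum and Hamiltonian (23). Without a potential, this law justifies and extends the integral of motion found by Kamchatnov and Shaykin. With a potential, it replaces their Newton equation by Eq. (28). The discrepancy arises because the unforced paths do not determine the canonical momentum uniquely.

The estimates hold for any finite number of solitons on a background with finite variations. Collisions and zeros of the field cause no singularity, since the energy argument is applied to a flow from which the solitons have been removed. The theorem does not cover supersonic breathers, collisions with zero relative velocity, eigenvalues reaching the edge of the local gap, or times after the background wave breaks.

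## References

1. Th. Busch, J. R. Anglin, Phys. Rev. Lett. 84 (2000) 2298.
2. V. V. Konotop, L. P. Pitaevskii, Phys. Rev. Lett. 93 (2004) 240403.
3. S. K. Ivanov, A. M. Kamchatnov, Chaos 32 (2022) 113142.
4. P. Sprenger, M. A. Hoefer, G. A. El, Phys. Rev. E 97 (2018) 032218.
5. A. M. Kamchatnov, D. V. Shaykin, Wave Motion 129 (2024) 103349; arXiv:2402.12776. Equation numbers refer to the arXiv text.
6. A. M. Kamchatnov, Phys. Rev. E 111 (2025) 014202; arXiv:2408.15662.
7. D. V. Bykova, A. M. Kamchatnov, Optics and Spectroscopy 132, No. 8 (2024).
8. D. V. Shaykin, arXiv:2611.39996.
9. J. Holmer, arXiv:1001.1583.
10. J. Holmer, G. Perelman, M. Zworski, arXiv:0912.5122.
11. J. Holmer, N. Malik, arXiv:2611.40193.
12. V. I. Karpman, E. M. Maslov, Sov. Phys. JETP 46 (1977) 281.
13. V. M. Lashkin, arXiv:nlin/0701039.
14. T. Mizumachi, D. Pelinovsky, Int. Math. Res. Not. (2012) 2034.
15. J. Giesselmann, C. Lattanzio, A. E. Tzavaras, Arch. Ration. Mech. Anal. 223 (2017) 1427.
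16. F. Béthuel, P. Gravejat, D. Smets, Ann. Inst. Fourier 64 (2014) 19.
17. D. J. Kaup, A. C. Newell, J. Math. Phys. 19 (1978) 798.
18. H. Steudel, J. Phys. A 36 (2003) 1931.
19. S. Xu, J. He, L. Wang, J. Phys. A 44 (2011) 305203; arXiv:1109.0674.
20. N. Hayashi, T. Ozawa, Physica D 55 (1992) 14.
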